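\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{setspace}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ap}{Ap}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oG}{\overline{G}}
\newcommand{\onu}{\overline{\nu}}

\title{Wilf's inequality holds for space curves, and up to a constant for all numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

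\maketitle

\begin{abstract}
\noindent
We prove that every numerical semigroup satisfies Wilf's conjecture up to the factor $1/\log 2<1.443$.
The exact inequality, in the form proposed by Moscariello and Sammartano for one-dimensional local rings, is proved for all rings of embedding dimension at most $3$, for determinantal rings, and for rings with reduced tangent cone.
\end{abstract}

\section*{Introduction}

The \emph{Frobenius problem} asks for the largest integer $f$ lying outside the semigroup $S$ generated by $\nu$ given coprime positive integers.
As no general formula is available, one looks for inequalities between $f$ and the other invariants of $S$.
The best known of them was proposed by Wilf in \cite{Wi}:

\begin{que}\label{conj}
Let $S$ have $\nu(S)$ minimal generators and $n(S)$ elements smaller than $f(S)$.
Does $f(S)+1\leq n(S)\nu(S)$ always hold?
\end{que}

Write $m$ for the smallest generator.
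The answer is positive when $\nu\leq 3$ (\cite{FGH}), when $2\nu\geq m$ (\cite{Sa}) or even $3\nu\geq m$ (\cite{El2}), and when $f<3m$ (\cite{El1}).
Recently Svoray \cite{Sv} settled the case $\nu=4$ and proved that there are at most finitely many counterexamples.
His bounds, which start from $(f+m)/m<2^{10^{127}}$, are far too large for an enumeration.
They imply $f+1\leq Cn\nu$ for some absolute constant $C$, but give no usable value for it.
The explicit estimates known for all semigroups are
\[
f+1\leq n\nu+\frac{(\nu-2)(m-1)}{2},\qquad f+1\leq \frac{\nu^2-\nu+2}{2}\,n,\qquad f+1\leq n^2\nu,
\]
due to Zhai \cite{Zh}, to Hellus, Rechenauer and Waldi \cite{HRW}, and to D'Anna and Moscariello \cite{DM1}.

Both $f+1$ and $n$ are lengths of modules over the ring of the monomial curve defined by $S$.
This led Moscariello and Sammartano to a wider problem (\cite{MS}, Question 9):

\begin{que}\label{ringconj}
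Let $R$ be a one-dimensional Cohen--Macaulay local ring with embedding dimension $\nu(R)$, finite integral closure $\oR$ and conductor $\cc$.
When does $\ell(\oR/\cc)\leq \nu(R)\,\ell(R/\cc)$ hold?
\end{que}

It holds if the Cohen--Macaulay type of $R$ is less than $\nu(R)$ (see \cite{MS}), and a counterpart for rings of the estimate in \cite{DM1} is given in \cite{DM2}.
The type, however, is unbounded already for $\nu(R)=3$, so the argument of \cite{FGH} does not extend to space curves.
The finiteness theorem of \cite{Sv} does not cover this setting either.
\\

In this paper we first show that $f+1<n\nu/\log 2$ for every numerical semigroup (cf.\ Theorem \ref{main}), and that the same estimate holds for graded domains (cf.\ Corollary \ref{graded}).
We have not been able to remove the constant, so Question \ref{conj} remains open.
We then prove the exact inequality of Question \ref{ringconj} for determinantal rings (cf.\ Theorem \ref{det}), and hence for every ring of embedding dimension at most $3$ (cf.\ Corollary \ref{space}).
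Lastly, we prove it for all rings when $\nu(R)$ is replaced by the number of generators of the graded ring of the filtration $\overline{\mm^j}$ (cf.\ Theorem \ref{normal}).
This settles the case of a reduced tangent cone in any embedding dimension (cf.\ Corollary \ref{cone}).

For background we refer to \cite{RG} on numerical semigroups, and to \cite{Ei} and \cite{HK} on rings.

\section{Preliminaries}

A \emph{numerical semigroup} is a cofinite submonoid $S$ of $\mathbb{N}$, and we always assume $S\neq\mathbb{N}$.
Its minimal generators are $g_1<\ldots<g_\nu$ and its \emph{multiplicity} is $m=g_1$.
Its \emph{conductor} is $c=f+1$, and $n=|S\cap[0,c-1]|$.
The \emph{Ap\'ery set} is $\ap(S)=\{w\in S,\, w-m\notin S\}$.
Its largest element is $f+m$, and each element of $S$ is the sum of an element of $\ap(S)$ and a non-negative multiple of $m$.
Logarithms are natural.

We will need an inequality for Hilbert functions.
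The idea of counting along coordinate lines in a set of monomials closed under division was applied to Wilf's conjecture by Zhai in \cite{Zh}.

\begin{lem}\label{euler}
Let $A$ be a graded algebra over a field, generated by homogeneous elements of positive degrees $d_1,\ldots,d_r$, and let $H(s)=\dim A_s$. Then, for every $s\geq 0$,
\[ s\,H(s)\leq \sum_{i=1}^r d_i\sum_{p\geq 1}H(s-pd_i). \]
\end{lem}
\begin{proof}
By Macaulay's theorem (\cite{Ei}, Theorem 15.3), $A$ has a basis of monomials $x^a$ in the generators which is closed under division.
Let $D_s$ be the set of exponents of the basis elements of degree $s$. Then
\[ s\,H(s)=\sum_{a\in D_s}\sum_{i=1}^r d_ia_i=\sum_{i=1}^r d_i\sum_{p\geq 1}\big|\{a\in D_s,\, a_i\geq p\}\big|. \]
Division by $x_i^p$ maps the last set injectively into $D_{s-pd_i}$.
\end{proof}

By a \emph{curve singularity} we mean a local ring $(R,\mm,k)$ as in Question \ref{ringconj}.
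Such a ring is reduced, and $\oR$ is a semilocal principal ideal ring.
With $\cc=R:\oR$, and all lengths taken over $R$, we set
\[ c(R)=\ell(\oR/\cc),\qquad n(R)=\ell(R/\cc),\qquad \delta(R)=\ell(\oR/R)=c(R)-n(R). \]
We say that $R$ satisfies \emph{Wilf's inequality} if $c(R)\leq\nu(R)n(R)$.
For $R=k[[t^s,\,s\in S]]$ this is the inequality of Question \ref{conj}.
These invariants do not change if $R$ is replaced by its completion or by $R[X]_{\mm R[X]}$, so we may assume that $k$ is infinite.
The next facts are standard.

\begin{lem}\label{canon}
Let $R$ be a curve singularity with infinite residue field.
\begin{itemize}
\item[(i)] Every regular fractional ideal $M$ contains an element $x$ with $M\oR=x\oR$.
\item[(ii)] If $K$ is a canonical module with $R\subseteq K\subseteq\oR$, then $\ell(\oR/K)=n(R)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For each maximal ideal $\mathfrak{n}$ of $\oR$, the image of $M\cap\mathfrak{n}M\oR$ is a proper subspace of $M/\mm M$.
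Choose $x$ outside these finitely many subspaces.

(ii) We have $K:K=R$ and $K:\oR=K:K\oR=R:\oR=\cc$.
The claim follows because canonical duality preserves lengths (\cite{HK}).
\end{proof}

Equality in Wilf's inequality occurs for rings of arbitrarily large type.

\begin{ex}\label{points}
Let $\nu\geq 3$ and $h\geq 1$, and let $R$ be the local ring at the vertex of the cone over $N=\binom{h+\nu-1}{\nu-1}$ general points of $\mathbb{P}^{\nu-1}$.
Then $\cc=\mm^h$, so
\[ n(R)=\binom{h+\nu-1}{\nu},\qquad c(R)=hN=\nu\, n(R). \]
The type of $R$ is $\binom{h+\nu-2}{\nu-2}$, which is $h+1$ when $\nu=3$.
\end{ex}

We close the section with two known properties of the cokernel of a matrix.
We write $I_t(\varphi)$ for the ideal of $t\times t$ minors of $\varphi$.

\begin{prop}\label{rim}
Let $Q$ be a Gorenstein local ring, let $t,r\geq 1$, and let $\varphi:Q^{t+r-1}\to Q^t$ be a map such that $I_t(\varphi)$ is a proper ideal of height $r$.
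Set $M_0=Q/I_t(\varphi)$ and $M_j=\sym^j(\coker\varphi)$ for $j\geq 1$.
\begin{itemize}
\item[(i)] {\rm(\cite{Ei}, Section A2.6 and Theorem A2.10)}
The modules $M_0,\ldots,M_r$ are maximal Cohen--Macaulay over $M_0$, and $M_{r-1}$ is a canonical module of $M_0$.
\item[(ii)] {\rm(\cite{BR}, \cite{Ki}, \cite{BV})}
If $r=\dim Q$, then $M_0,\ldots,M_r$ all have the same length.
\end{itemize}
\end{prop}

The common length in (ii) is the Buchsbaum--Rim multiplicity of $\varphi$.

\section{Main Results}

We begin with numerical semigroups.
The plan is to count the elements of $S$ below $c$ once for each generator, sorting them by their classes modulo that generator.
For $1\leq i\leq\nu$ and $0\leq u<g_i$, we set
\[ \sigma_i(u)=\big|\{s\in S,\ s<c,\ s\equiv c+u\!\!\pmod{g_i}\}\big|. \]

\begin{lem}\label{sigma}
We have:
\begin{itemize}
\item[(i)] $\sum_{u=0}^{g_i-1}\sigma_i(u)=n$;
\item[(ii)] $\sigma_i(u)\leq\sigma_i(u+m)$ if $u+m<g_i$;
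\item[(iii)] if $0\leq u<m$ and $c+u=\sum_i a_ig_i$ with $a_i\in\mathbb{N}$, then $\sigma_i(u)\geq a_i$ for each $i$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is clear.
Since $0\leq u<g_i$, the number $\sigma_i(u)$ counts the integers $p\geq 1$ with $c+u-pg_i\in S$.
Adding $m$ to these elements gives (ii).
In (iii), all of $p=1,\ldots,a_i$ are counted.
\end{proof}

As $c+u\in S$, part (iii) yields
\begin{equation}\label{weight}
\sum_{i=1}^\nu g_i\,\sigma_i(u)\geq c+u\qquad\mbox{for } 0\leq u<m.
\end{equation}

\begin{prop}\label{count}
For every numerical semigroup,
\begin{equation}\label{formula}
n\nu\geq\sum_{u=0}^{m-1}\sum_{i=1}^\nu\Big\lceil\frac{g_i-u}{m}\Big\rceil\sigma_i(u).
\end{equation}
\end{prop}
\begin{proof}
For $0\leq u<m$, the interval $[0,g_i-1]$ contains exactly $\lceil (g_i-u)/m\rceil$ integers congruent to $u$ modulo $m$.
By Lemma \ref{sigma} (ii), the value of $\sigma_i$ at each of them is at least $\sigma_i(u)$.
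Now use Lemma \ref{sigma} (i) and sum over $i$.
\end{proof}

\begin{rem}
With the exponents of suitable factorizations of $c+u$ in place of the numbers $\sigma_i(u)$, inequality \eqref{formula} also follows from identity (2.4) of \cite{Sv}.
What we add is a lower bound for the inner sum that does not depend on the factorization.
\end{rem}

\begin{thm}\label{main}
Let $S$ be a numerical semigroup and let $\lambda=\lfloor g_2/m\rfloor$. Then
\[ n\nu\geq\lambda m+(c-\lambda m)\,\lambda\log\Big(1+\frac1\lambda\Big). \]
In particular, $f(S)+1< n(S)\nu(S)/\log 2$.
\end{thm}
\begin{proof}
Fix $u$ with $0\leq u<m$, and set $b_i=\lceil (g_i-u)/m\rceil$. We claim that
\begin{equation}\label{ratio}
g_i\leq b_i\Big(m+\frac u\lambda\Big)\qquad\mbox{for } i=1,\ldots,\nu.
\end{equation}
For $i=1$ this is clear, since $b_1=1$.
For $i\geq 2$ we have $g_i-u>(\lambda-1)m$, so $b_i\geq\lambda$ and $g_i\leq b_im+u\leq b_i(m+u/\lambda)$.

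Combining \eqref{formula}, \eqref{ratio} and \eqref{weight}, we find
\[ n\nu\geq\sum_{u=0}^{m-1}\frac{\lambda(c+u)}{\lambda m+u}
=\lambda m+\lambda(c-\lambda m)\sum_{u=0}^{m-1}\frac1{\lambda m+u}. \]
The last sum is at least $\int_{\lambda m}^{(\lambda+1)m}dz/z=\log(1+1/\lambda)$.
Moreover $c\geq\lambda m$, because $\lambda m-1$ is smaller than $g_2$ and is not a multiple of $m$.
This proves the first assertion.
The second follows from $(1+1/\lambda)^\lambda\geq 2$ and $\log 2<1$.
\end{proof}

The first inequality of Theorem \ref{main} is an equality for the semigroups $m\mathbb{N}\cup(\lambda m+\mathbb{N})$, which are extremal for Wilf's conjecture.
Thanks to Lemma \ref{euler}, the proof carries over to graded domains.

\begin{cor}\label{graded}
Let $A$ be a finitely generated, positively graded domain of dimension one over a field $k=A_0$, and let $R$ be its localization at the irrelevant ideal.
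Then $c(R)\leq\nu(R)n(R)/\log 2$.
\end{cor}
\begin{proof}
Let $m=g_1\leq\ldots\leq g_\nu$ be the degrees of a minimal system of homogeneous generators. We may assume that their greatest common divisor is $1$.
The integral closure of $A$ is $k'[t]$, where $\deg t=1$ and $k'$ is an extension of $k$ of finite degree $\beta$.
The conductor is $t^\gamma k'[t]$ for some $\gamma\geq 0$.
If $H$ is the Hilbert function of $A$, then $H(s)=\beta$ for $s\geq\gamma$, $c(R)=\beta\gamma$ and $n(R)=\sum_{s<\gamma}H(s)$.

For $0\leq u<g_i$, set $\sigma_i(u)=\sum_{p\geq 1}H(\gamma+u-pg_i)$.
As $A$ is a domain, $H(s)\leq H(s+m)$ for all $s$.
Thus parts (i) and (ii) of Lemma \ref{sigma} hold, and so does \eqref{formula}.
Lemma \ref{euler} gives $\sum_i g_i\sigma_i(u)\geq\beta(\gamma+u)$ for $0\leq u<m$.
Using \eqref{ratio} with $1$ in place of $\lambda$, we conclude that
\[ \nu(R)n(R)\geq\beta\sum_{u=0}^{m-1}\frac{\gamma+u}{m+u}\geq\beta\gamma\log 2.\qedhere \]
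\end{proof}

Nothing is lost in rounding when the elements of the Ap\'ery set have short factorizations.
Semigroups with $3g_2>c+m$ were studied by Spirito \cite{Sp}, who proved the conjecture for them under a bound on $m$ in terms of $\nu$.
No such bound is needed.

\begin{prop}\label{short}
If each element of $\ap(S)$ is a sum of at most two minimal generators, then $S$ satisfies Wilf's conjecture.
This is the case if $3g_2>f+m$.
\end{prop}
\begin{proof}
For $0\leq u<m$, write $c+u=\sum_i a_ig_i$ with $a_2+\ldots+a_\nu\leq 2$.
By Lemma \ref{sigma} (iii), the inner sum in \eqref{formula} is at least
\[ a_1+\sum_{i=2}^\nu a_i\,\frac{g_i-u}{m}\geq\frac{(c+u)-2u}{m}. \]
That sum is an integer, so $n\nu\geq\sum_{u=0}^{m-1}\lceil (c-u)/m\rceil=c$.
\end{proof}

We now turn to the exact inequality for curve singularities.
By Lemma \ref{canon} (ii), it amounts to $\ell(K/R)\leq(\nu(R)-2)\,\ell(\oR/K)$.
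For a determinantal ring the canonical module is a power of another fractional ideal, and the consecutive powers of that ideal allow us to compare the two sides.

\begin{thm}\label{det}
Let $Q$ be a Gorenstein local ring of dimension $q\geq 2$.
Let $\varphi$ be a $t\times(t+q-2)$ matrix with entries in its maximal ideal, and suppose that $R=Q/I_t(\varphi)$ is a curve singularity. Then
\[ c(R)\leq q\,n(R). \]
In particular, $R$ satisfies Wilf's inequality if $Q$ is regular of dimension $\nu(R)$.
\end{thm}
\begin{proof}
We may assume that the residue field is infinite.
The ideal $I_t(\varphi)$ has height $q-1$, so Proposition \ref{rim} (i) applies with $r=q-1$.
Let $M=\coker\varphi$.

We first check that $M$ has rank one over $R$.
Let $\mathfrak{p}\subseteq Q$ be a minimal prime of $I_t(\varphi)$, and let $b\geq 1$ be the minimal number of generators of $M_\mathfrak{p}$.
Computing the Fitting ideal $I_t(\varphi)Q_\mathfrak{p}$ from a minimal presentation of $M_\mathfrak{p}$, we see that it lies in $\mathfrak{p}^bQ_\mathfrak{p}$.
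On the other hand it equals $\mathfrak{p}Q_\mathfrak{p}$, because $R$ is reduced.
Since $\dim Q_\mathfrak{p}\geq 1$, we get $b=1$.

Being torsion-free, $M$ is therefore isomorphic to a regular fractional ideal.
After dividing by the element given by Lemma \ref{canon} (i), we may assume $R\subseteq M\subseteq\oR$.
For $1\leq j\leq q-1$, the module $\sym^jM$ is torsion-free of rank one, so the surjection $\sym^jM\to M^j$ is an isomorphism.
We obtain a chain
\[ R=M^0\subseteq M\subseteq\ldots\subseteq M^{q-2}\subseteq M^{q-1}\subseteq\oR, \]
in which $K=M^{q-2}$ is a canonical module.

We claim that $\ell(M^j/M^{j-1})=\ell(M/R)$ for $1\leq j\leq q-1$.
If $t=1$, then $M=R$ and there is nothing to prove, so let $t\geq 2$.
The inclusion $M^{j-1}\subseteq M^j$ is multiplication by the element $1\in M$ in the symmetric algebra of $M$ over $R$. Hence
\[ M^j/M^{j-1}\cong\sym^j(M/R). \]
Since $1\notin\mm M$, we can choose a basis of $Q^t$ whose first vector maps to $1$.
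Then $M/R$ is the cokernel of the $(t-1)\times(t+q-2)$ matrix $\psi$ obtained by deleting the first row of $\varphi$.
This module is non-zero and has finite length, so $I_{t-1}(\psi)$ is a proper ideal of height $q$.
The claim now follows from Proposition \ref{rim} (ii), applied to $\psi$ with $r=q$.

By the claim and Lemma \ref{canon} (ii),
\[ \ell(M/R)=\ell(M^{q-1}/K)\leq\ell(\oR/K)=n(R). \]
We conclude that
\[ c(R)=\ell(\oR/K)+\ell(K/R)+\ell(R/\cc)=2n(R)+(q-2)\,\ell(M/R)\leq q\,n(R).\qedhere \]
\end{proof}

The result of \cite{FGH} on three generators thus extends from monomial curves to arbitrary ones, whatever their type and number of branches.

\begin{cor}\label{space}
Every curve singularity with $\nu(R)\leq 3$ satisfies Wilf's inequality.
\end{cor}
\begin{proof}
If $\nu(R)=1$, then $R=\oR$ and $c(R)=0$.
Otherwise we may assume that $R$ is complete, and write $R=Q/I$ with $Q$ regular of dimension $\nu(R)$.
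If $\nu(R)=2$, then $I$ is principal.
If $\nu(R)=3$, the Hilbert--Burch theorem (\cite{Ei}, Theorem 20.15) shows that $I$ is generated by the maximal minors of a $t\times(t+1)$ matrix with entries in the maximal ideal.
In both cases Theorem \ref{det} applies.
\end{proof}

Our next result needs no hypothesis on the equations of $R$.
Let $\overline{\mm^j}=\mm^j\oR\cap R$ be the integral closure of $\mm^j$, and consider the graded $k$-algebra
\[ \oG=\bigoplus_{j\geq 0}\overline{\mm^j}\big/\overline{\mm^{j+1}}. \]
We denote by $\onu(R)$ the minimal number of its homogeneous generators, which need not have degree one.
The conductor may have different orders along different branches.
For this reason we will apply Lemma \ref{euler} to a different quotient of $\oG$ in each degree.

\begin{lem}\label{layers}
Let $R$ be a curve singularity with infinite residue field.
There are surjections of graded $k$-algebras $A\to A^{(1)}\to A^{(2)}\to\ldots$, with $A$ generated by $\onu(R)-1$ homogeneous elements of positive degree, such that the Hilbert functions $H_j$ of the $A^{(j)}$ satisfy
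\[ \delta(R)=\sum_{j\geq 1}j\,H_j(j),\qquad n(R)=\sum_{j\geq 1}\sum_{s=0}^{j-1}H_j(s). \]
\end{lem}
\begin{proof}
Choose $x\in\mm$ with $\mm\oR=x\oR$.
Then $E=\oR/x\oR$ is a finite-dimensional $k$-algebra.
For $j\geq 0$, let $V_j$ and $C_j$ be the images in $E$ of
\[ x^{-j}(R\cap x^j\oR)\qquad\mbox{and}\qquad x^{-j}(\cc\cap x^j\oR) \]
respectively, and set $V_{-1}=0$.
Both sequences are increasing and eventually equal to $E$.
We have $V_iV_j\subseteq V_{i+j}$ and $C_j\subseteq V_j$, and each $C_j$ is an ideal of $E$, because $\cc$ is an ideal of $\oR$.
Computing lengths along the filtration $x^j\oR$, we find
\begin{equation}\label{lengths}
\delta(R)=\sum_{j\geq 0}\dim E/V_j=\sum_{j\geq 1}j\dim V_j/V_{j-1},\qquad n(R)=\sum_{j\geq 0}\dim V_j/C_j.
\end{equation}

The algebra $\oG$ is isomorphic to $\bigoplus_jV_jT^j\subseteq E[T]$.
The element $T$ is non-zero of degree one, so it belongs to a minimal system of homogeneous generators.
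Hence $A=\oG/T\oG=\bigoplus_sV_s/V_{s-1}$ has $\onu(R)-1$ generators.
For $j\geq 1$, let
\[ A^{(j)}=\bigoplus_{s\geq 0}(V_s+C_{j-1})/(V_{s-1}+C_{j-1}). \]
This is the graded ring, possibly zero, of the filtration induced on $E/C_{j-1}$.
The inclusions $0\subseteq C_0\subseteq C_1\subseteq\ldots$ induce the required surjections.
Since $C_{j-1}\subseteq V_{j-1}$, we have
\[ H_j(j)=\dim V_j/V_{j-1},\qquad\sum_{s=0}^{j-1}H_j(s)=\dim V_{j-1}/C_{j-1}, \]
and we conclude by \eqref{lengths}.
\end{proof}

\begin{thm}\label{normal}
Every curve singularity satisfies $c(R)\leq\onu(R)\,n(R)$.
\end{thm}
\begin{proof}
Passing to $R[X]_{\mm R[X]}$ replaces $\oG$ by $\oG\otimes_kk(X)$, so we may assume that $k$ is infinite.
We use the notation of Lemma \ref{layers}.
Let $d_1,\ldots,d_r$ be the degrees of the generators of $A$, where $r=\onu(R)-1$.
Applying Lemma \ref{euler} to $A^{(j)}$ in degree $j$, we get
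\[ \delta(R)=\sum_{j\geq 1}j\,H_j(j)\leq\sum_{i=1}^r\ \sum_{j\geq 1}\sum_{p\geq 1}d_i\,H_j(j-pd_i). \]

Fix $i$ and write $d=d_i$.
Only the terms with $j\geq pd$ contribute, and for them $j-l\geq 1$ whenever $0\leq l<d$.
As $A^{(j)}$ is a quotient of $A^{(j-l)}$, we have
\[ d\,H_j(j-pd)\leq\sum_{l=0}^{d-1}H_{j-l}(j-pd). \]
Each term on the right is of the form $H_{j'}(s)$ with $0\leq s<j'$.
The pair $(j',s)$ determines the triple $(j,p,l)$, since $j'-s=pd-l$ determines $p$ and $l$.
Therefore
\[ \sum_{j\geq 1}\sum_{p\geq 1}d\,H_j(j-pd)\leq\sum_{j'\geq 1}\sum_{s=0}^{j'-1}H_{j'}(s)=n(R). \]
Summing over $i$ gives $\delta(R)\leq r\,n(R)$, that is, $c(R)\leq\onu(R)n(R)$.
\end{proof}

\begin{cor}\label{cone}
If all powers of $\mm$ are integrally closed, then $R$ satisfies Wilf's inequality.
This is the case if the tangent cone $\gr_\mm(R)$ is reduced.
\end{cor}
\begin{proof}
Under the first hypothesis $\oG=\gr_\mm(R)$, so $\onu(R)=\nu(R)$.
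Suppose now that $\gr_\mm(R)$ is reduced, and let $y\in\mm^i\setminus\mm^{i+1}$.
Then $y^p\notin\mm^{ip+1}$ for all $p\geq 1$.
If $y\in\overline{\mm^j}$, there is a constant $a$ such that $y^p\in\mm^{jp-a}$ for all large $p$.
Hence $j\leq i$ and $y\in\mm^j$.
\end{proof}

In particular, Wilf's inequality holds for the cone over any finite set of points in projective space.
By Example \ref{points}, Corollaries \ref{space} and \ref{cone} are sharp for rings of arbitrarily large type.

For the remaining curve singularities we can only prove a much weaker estimate.
It does show that the ratio $c(R)/n(R)$ is always bounded in terms of the embedding dimension alone.

\begin{prop}\label{general}
Every curve singularity satisfies $c(R)\leq(2^{\nu(R)}-1)\,n(R)$.
\end{prop}
\begin{proof}
Write $\gr_\mm(R)$ as a quotient of $P=k[X_1,\ldots,X_\nu]$, with $\nu=\nu(R)$, and fix a monomial order on $P$.
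Given an ideal $\mathfrak{a}\subseteq R$ of finite colength, take the preimage in $P$ of its ideal of initial forms, and let $\mathfrak{a}^*$ be the initial ideal of that preimage.
Then $\dim P/\mathfrak{a}^*=\ell(R/\mathfrak{a})$ and $(\mathfrak{a}^*)^2\subseteq(\mathfrak{a}^2)^*$.
So if a monomial $\prod X_i^{a_i}$ lies outside $(\cc^2)^*$, then $\prod X_i^{\lfloor a_i/2\rfloor}$ lies outside $\cc^*$.
It follows that $\ell(R/\cc^2)\leq 2^\nu n(R)$.
As an ideal of $\oR$, the conductor is generated by a non-zero-divisor.
Hence $\ell(\cc/\cc^2)=c(R)$, and $n(R)+c(R)\leq 2^\nu n(R)$.
\end{proof}

\end{document}
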